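\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,parskip}
\usepackage[hidelinks]{hyperref}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\jap}[1]{\langle #1\rangle}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\T{\mathbb T}
\def\pa{\partial}\def\x{\mathbf x}\def\eps{\varepsilon}
\def\B{\mathcal B}\def\W{\mathcal W}\def\U{\mathcal U}
\def\cc{\mathsf c}\def\sn{\mathsf s}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title[On the periodic Dysthe equation]{On the periodic Dysthe equation:\\ nonexistence and finite time blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The two dimensional Dysthe equation is well-posed on the plane, but it is simulated on the torus, where its Cauchy problem has remained open. We prove that it is ill-posed on every rectangular torus. Generic data in $H^s$, $s>1$, have no solution in that space on any time interval, and norm inflation occurs at every point of $H^s$, $s>0$. Analytic data do have local solutions. We show that arbitrarily small ones can blow up in finite time, and we find the sharp lifespan near plane waves. On a dense set of tori, the solution can lose all positive Sobolev regularity at the blow-up time.
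\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

To fourth order in the steepness, the envelope $u$ of a modulated train of gravity waves on deep water obeys the equation of Dysthe \cite{Dysthe}:
\begin{equation}\label{eq:D}
\begin{split}
\pa_t u+\tfrac12\pa_xu&+\tfrac i8\pa_x^2u-\tfrac i4\pa_y^2u-\tfrac1{16}\pa_x^3u+\tfrac38\pa_x\pa_y^2u\\
&=-ic_0|u|^2u-c_1|u|^2\pa_xu-\beta u^2\pa_x\bar u+i\gamma\,u\,\pa_x^2|\nabla|^{-1}(|u|^2).
\end{split}
\end{equation}
This model is a standard tool in the numerical study of rogue waves, see for instance \cite{FS}. Such computations use periodic boundary conditions, and we accordingly take
\[ \x=(x,y)\in\T^2=(\R/L_1\Z)\times(\R/L_2\Z),\qquad \Lambda=\tfrac{2\pi}{L_1}\Z\times\tfrac{2\pi}{L_2}\Z, \]
with arbitrary periods $L_1,L_2>0$. In the paper of Grande, Kurianski and Staffilani \cite{GKS} the coefficients are $(c_0,c_1,\beta,\gamma)=(\frac12,\frac32,\frac14,\frac12)$. Signs and normalizations vary in the literature, so we allow all real coefficients with
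\begin{equation}\label{eq:coef}
3\beta^2<2\gamma^2 .
\end{equation}
This also covers the version in \cite{MPS}, and the Hamiltonian version in \cite{GuKS}, for which $\beta=0$.

On $\R^2$ the local theory is well understood. Analytic data were treated by de Bouard \cite{dB}. Local well-posedness was then proved in $H^3$ by Chihara \cite{Ch1}, in $H^{3/2}$ by Koch and Saut \cite{KS}, and in $H^s$, $s>1$, in \cite{GKS}. Mosincat, Pilod and Saut \cite{MPS} reached every $s>0$, and obtained global existence and scattering for small data in $L^2$.

The periodic problem is singled out in \cite{GKS} as the setting of the simulations. With a view to well-posedness on $\T^2$, Heller and Shao \cite{HS} proved estimates for the one dimensional equation, and a form of ill-posedness for it when $s<0$. Belloni and Giuliani \cite{BG} recently established well-posedness on the circle when $\gamma=0$, and they list the periodic nonlocal equation as a problem for future work. We show that on $\T^2$ there is no well-posedness theory in $H^s$ for any $s>0$.

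The obstruction is the Benjamin-Feir instability. A sideband $k=(\xi,\mu)$ of the Stokes wave $ae^{-ic_0a^2t}$ grows at a rate $\sigma(k)$ given by
\[ \sigma^2=a^4(w^2-\beta^2\xi^2)-\big(\tfrac14\mu^2-\tfrac18\xi^2+a^2w\big)^2,\qquad w=c_0+\gamma\,\xi^2/|k| .\]
This is a classical computation \cite{Dysthe,TD}. It is also known that the unstable region contains unbounded narrow strips, both for the NLS equation \cite{MY} and for Dysthe's \cite{GuKS}. For NLS the growth rate is bounded. Under \eqref{eq:coef}, on the other hand, it is comparable to $a^2|k|$ in the middle of the strips. Heuristically, this is harmless on the plane, because the sideband travels at speed $|k|^2$ and leaves the wave group before it grows. On the torus it cannot leave.

Several difficulties stand between this observation and a nonlinear theorem. The strips have bounded width, and the lattice may miss them. General data are far from plane waves. Finally, on a typical torus the ratios $\sigma(k)/|k|$ are dense in an interval, so that there is no spectral gap on which to base an unstable manifold.

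The closest earlier results are those of Kishimoto and Tsutsumi \cite{KT}, who proved nonexistence in Sobolev spaces and analytic solvability for a third order NLS equation with a Raman term on the circle; see also \cite{KKO}. There the instability is governed by a scalar mean value and affects all high frequencies. Here it comes from the coupling of $u$ with $\bar u$, and it affects a set of frequencies of density zero. Chihara \cite{Ch2} characterized $L^2$ well-posedness for a class of scalar linear third order equations on $\T^2$. For nonlinear Hadamard instability in first order systems we refer to M\'etivier \cite{Met}.

\subsection{Statement of results}

Let $A_r$ be the space with norm $\norm{u}_{A_r}=\sum_{k\in\Lambda}e^{r|k|}|u_k|$, where $u_k$ are the Fourier coefficients. A solution is \emph{analytic} if on each compact time interval it is continuous in $A_r$ for some $r>0$. Such solutions exist locally for analytic data and are unique (Proposition \ref{prop:CK}).

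\begin{thm}\label{thm:ill}
The following hold on every torus $\T^2$.
\begin{enumerate}
\item[(i)] Let $s>1$. The set of $u_0\in H^s$ for which \eqref{eq:D} has a solution in $L^\infty([0,T],H^s)$ with $u(0)=u_0$, for some $T>0$, is meagre in $H^s$.
\item[(ii)] Let $s>0$. For every $u_0\in H^s$ and $\eps>0$ there is an analytic solution on an interval $[0,t_0]$, $t_0<\eps$, with $\norm{u(0)-u_0}_{H^s}<\eps$ and $\norm{u(t_0)}_{H^s}>1/\eps$.
\end{enumerate}
\end{thm}

Part (ii) is false for $s=0$, by conservation of mass. To state the other results, fix $k_0=(\xi_0,\mu_0)\in\Lambda$ with $\xi_0\ne\frac23$. The quadratic form
\begin{equation}\label{eq:Q}
Q(k)=\tfrac3{16}\big[(\xi_0-\tfrac23)(\xi^2-2\mu^2)-4\mu_0\,\xi\mu\big]
\end{equation}
vanishes on two lines whose slopes have product $-\frac12$. Let $\omega=(\omega_1,\omega_2)$, $\omega_1>0$, be a unit vector on the line whose slope is smaller in absolute value (on either line in case of a tie). Then $\omega_1^2\geq\frac23$, so \eqref{eq:coef} gives
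\[ \kappa:=\omega_1\sqrt{\gamma^2\omega_1^2-\beta^2}>0 .\]
We call $k_0$ \emph{admissible} if $\R\omega\cap\Lambda=\{0\}$ and $\omega_2/\omega_1\neq\pm1/\sqrt6$. Every torus has infinitely many admissible $k_0$ (Lemma \ref{lem:arith}). The Stokes wave $k_0=0$ is admissible exactly when $\sqrt2L_1/L_2\notin\Q$, for instance on a square torus. For this wave and the coefficients of \cite{GKS}, $\kappa=\sqrt{10}/12$.

\begin{thm}\label{thm:blow}
Let $k_0$ be admissible and let $a,r,T>0$.
\begin{enumerate}
\item[(i)] If $T<r/(\kappa a^2)$, all data in some $A_r$-neighborhood of $ae^{ik_0\cdot\x}$ have an analytic solution on $[0,T]$.
\item[(ii)] If $T>r/(\kappa a^2)$ and $s\geq3$, every $A_r$-neighborhood of $ae^{ik_0\cdot\x}$ contains data whose analytic solution exists on $[0,T)$, is bounded in $H^s$, and satisfies
\[ \lim_{t\uparrow T}\norm{u(t)}_{H^{s'}}=\infty\quad\mbox{for every } s'>s .\]
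\end{enumerate}
\end{thm}

Since $a$ is arbitrary, blow-up occurs from arbitrarily small analytic data on every torus. On a dense set of tori we can produce a much stronger singularity.

\begin{thm}\label{thm:rough}
Let $k_0=0$, suppose that $\sqrt2L_1/L_2=n_1/n_2$ with coprime positive integers $n_1,n_2$, and let $\kappa a^2n_2L_1\geq1$. For every $r>0$ there is $T>0$ such that every $A_r$-neighborhood of the constant $a$ contains data with the following property. The analytic solution exists on $[0,T)$ and converges uniformly, as $t\uparrow T$, to a continuous function that belongs to no $H^s$, $s>0$. In particular $\norm{u(t)}_{H^s}\to\infty$ for every $s>0$.
\end{thm}

Our last result shows that analyticity cannot be relaxed to Gevrey regularity, even if the solution is only measured in $L^2$.

\begin{thm}\label{thm:gev}
Let $k_0$ be admissible and $a>0$. There are analytic solutions $u^n$ on intervals $[0,t_n]$, $t_n\to0$, such that $u^n(0)\to ae^{ik_0\cdot\x}$ in every Gevrey norm $\sum e^{r|k|^\delta}|u_k|$, $r>0$, $0<\delta<1$, while
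\[ \liminf_n\big\|u^n(t_n)-ae^{ik_0\cdot\x}\big\|_{L^2}>0,\qquad \norm{u^n(t_n)}_{H^s}\to\infty\quad\mbox{for every } s>0 .\]
\end{thm}

\begin{rk}
The amplitude of our singular solutions stays bounded. They also involve wavenumbers beyond the narrow band for which \eqref{eq:D} is derived. The theorems therefore concern the model and not the water wave system. They indicate that the frequency cut-off used in a simulation has to be regarded as part of the model.
\end{rk}

\begin{rk}
We do not know whether Theorem \ref{thm:rough} holds on every torus. We also leave open the existence and uniqueness of non-analytic solutions for $C^\infty$ data.
\end{rk}

\subsection{Outline}

Section \ref{sec:an} contains the local analytic theory. In Section \ref{sec:lin} we study the unstable strips and prove Theorem \ref{thm:blow}(i). Theorem \ref{thm:ill} is proved in Section \ref{sec:ill}. Section \ref{sec:gap} treats the cases with a spectral gap, which give Theorems \ref{thm:rough} and \ref{thm:gev}. In Section \ref{sec:blow} we dispense with the gap and prove Theorem \ref{thm:blow}(ii). An arithmetic lemma is left to the appendix.

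\subsection{Notation}

We write $u=\sum u_ke^{ik\cdot\x}$, with $u_k=0$ for $k\notin\Lambda$, and $\norm{u}_{H^s}^2=\sum\jap k^{2s}|u_k|^2$, where $\jap k^2=1+|k|^2$. A dot denotes $d/dt$. Given a time interval $I$ and a function $\rho\geq0$ on it, we set
\[ [u]_s=\sum_{k\in\Lambda}\jap k^s\sup_{t\in I}e^{\rho(t)|k|}|u_k(t)| .\]
For $s\geq0$ this is an algebra norm for convolution in $k$. Implicit constants may depend on the torus and on the coefficients of \eqref{eq:D}, and on $a,k_0$ once these are fixed.

\section{Analytic solutions}\label{sec:an}

In frequency space, \eqref{eq:D} reads
\begin{equation}\label{eq:F}
i\dot u_k=\Phi(k)u_k+\sum_{k_1-k_2+k_3=k}q(k_1,k_2,k_3)\,u_{k_1}\overline{u_{k_2}}\,u_{k_3},
\end{equation}
where, with $G(k)=\xi^2/|k|$ and $G(0)=0$,
\begin{align*}
\Phi(k)&=\tfrac1{16}\xi^3-\tfrac38\xi\mu^2-\tfrac18\xi^2+\tfrac14\mu^2+\tfrac12\xi,\\
q(k_1,k_2,k_3)&=c_0+\tfrac{c_1}2(\xi_1+\xi_3)-\beta\xi_2+\tfrac\gamma2\big(G(k_1-k_2)+G(k_3-k_2)\big).
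\end{align*}
Note that $|q|\lesssim1+S$, where $S=\sum|k_i|\geq|k|$. If $u\in L^\infty_tH^s$ with $s>1$, the sum in \eqref{eq:F} converges absolutely and is bounded in terms of $\norm{u}_{L^\infty_tH^s}$. Each $u_k$ is then Lipschitz in time, which gives a meaning to the initial condition.

The next statement is a version of the Cauchy-Kovalevskaya theorem; compare \cite{dB,KT}.

\begin{prop}\label{prop:CK}
There is $c>0$ such that, if $0<r\leq1$, $\norm{u_0}_{A_r}\leq R$ and $T\leq crR^{-2}$, then \eqref{eq:D} has a solution on $[0,T]$ with $[u]_0\leq2R$ for $\rho(t)=r(1-t/T)$. Two such solutions satisfy $[u-u']_0\leq2\norm{u_0-u_0'}_{A_r}$. Moreover, analytic solutions are determined by their data.
\end{prop}

\begin{proof}
Since $|k|\leq S$,
\[ e^{\rho(t)|k|}\int_0^t(1+S)e^{-\rho(t')S}\,dt'\leq\int_0^t(1+S)e^{-rS(t-t')/T}\,dt'\leq\frac{2T}r .\]
Thus the trilinear Duhamel term has norm $O(T/r)$ for $[\,\cdot\,]_0$, and the contraction principle applies. A function bounded in $C_tA_{2r}$ has $[u]_0<\infty$ for $\rho\equiv r$. The same estimate on short intervals therefore gives uniqueness.
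\end{proof}

\section{The unstable strips}\label{sec:lin}

\subsection{Resonant directions}

Let $k_*=(\frac23,0)$ and $P(k)=\frac1{16}\xi^3-\frac38\xi\mu^2$. As in \cite{MPS}, a translation in frequency removes the quadratic part of the symbol: $\Phi(k)=P(k-k_*)+\frac5{12}\xi+\frac1{54}$. Since $P$ is odd,
\begin{equation}\label{eq:odd}
\Phi(2k_*-k)=2\Phi(k_*)-\Phi(k).
\end{equation}
The form \eqref{eq:Q} can be written as
\begin{equation}\label{eq:Q2}
Q(k)=(k_0-k_*)\cdot\nabla P(k)=\tfrac12\big(\Phi(k_0+k)+\Phi(k_0-k)\big)-\Phi(k_0).
\end{equation}
If $Q(\omega')=0$ and $|\omega'|=1$, then $\nabla Q(\omega')$ is a nonzero vector normal to $\omega'$. When $k\to\infty$ at bounded distance from the half-line $\R_+\omega'$, we have
\begin{equation}\label{eq:Qas}
Q(k)/|k|=\nabla Q(\omega')\cdot k+o(1).
\end{equation}

\begin{lem}\label{lem:tune}
If $k_0$ is admissible and $\delta\in\R$, there is a sequence of $k\in\Lambda$ with $|k|\to\infty$, $k/|k|\to\omega$ and $Q(k)/|k|\to\delta$.
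\end{lem}

\begin{proof}
By Kronecker's theorem, every half-line with direction $\omega$ is dense in $\R^2/\Lambda$. Apply this to a half-line on which $\nabla Q(\omega)\cdot k=\delta$, and use \eqref{eq:Qas}.
\end{proof}

\subsection{Linearization at a plane wave}

Let $q_0=q(k_0,k_0,k_0)$ and $\Theta=\Phi(k_0)+a^2q_0$. We substitute
\[ u=e^{ik_0\cdot\x-i\Theta t}(a+v),\qquad V_k=(v_k,\overline{v_{-k}})^T .\]
With $w(k)=q_0+\gamma G(k)$, one has $2q(k_0+k,k_0,k_0)=q_0+w+c_1\xi$ and $q(k_0,k_0-k,k_0)=w+\beta\xi$. Hence \eqref{eq:F} becomes
\begin{equation}\label{eq:V}
\dot V_k=-iH_kV_k+F_k(V),\qquad
H_k=\Omega(k)\,\mathrm{Id}+\begin{pmatrix}d&a^2(w+\beta\xi)\\-a^2(w-\beta\xi)&-d\end{pmatrix},
\end{equation}
where
\[ \Omega(k)=P(k)+k\cdot\nabla\Phi(k_0)+a^2c_1\xi,\qquad d(k)=Q(k)+a^2w(k).\]
Each component of $F_k$ is a sum of monomials of degree two or three in the components of $V_{k_i}$, where $\sum k_i=k$. Their coefficients are $O(1+S)$, with $S=\sum|k_i|$.

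We call $V$ \emph{real} if $V_{-k}=J\overline{V_k}$, where $J$ swaps the two components. The system \eqref{eq:V} respects this symmetry, and its real solutions are the solutions of \eqref{eq:D}. The growth rate $\sigma(k)=\sigma(-k)\geq0$ is defined by
\[ \sigma(k)^2=\big(a^4(w^2-\beta^2\xi^2)-d^2\big)_+,\qquad\mbox{and we set}\quad\sigma_*=\kappa a^2 .\]

\begin{lem}\label{lem:prop}
We have $\norm{e^{-itH_k}}\lesssim(1+\jap k|t|)e^{\sigma(k)|t|}$. If $\sigma(k)>0$, then $\norm{H_k-\Omega(k)}\lesssim\jap k$, and $-iH_k$ has the eigenvalues $\lambda_k^\pm=-i\Omega(k)\pm\sigma(k)$. The corresponding projections satisfy $\norm{\Pi_k^\pm}\lesssim\jap k/\sigma(k)$.
\end{lem}

\begin{proof}
Let $E=H_k-\Omega(k)$ and $\varsigma^2=a^4(w^2-\beta^2\xi^2)-d^2$. Then $E^2=-\varsigma^2$, so
\[ e^{-itE}=\cosh(t\varsigma)-i\varsigma^{-1}\sinh(t\varsigma)\,E .\]
The off-diagonal entries of $E$ are at most $C_0\jap k$. If $|d|\leq2C_0\jap k$, we use $|\varsigma^{-1}\sinh(t\varsigma)|\leq|t|e^{\sigma(k)|t|}$. Otherwise $\varsigma$ is imaginary and $|\varsigma|\gtrsim\norm E$. When $\sigma(k)>0$ we are in the first case, and $\Pi^\pm_k=\frac12(1\mp iE/\sigma(k))$.
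\end{proof}

If $\sigma(k)>0$ then $|Q(k)|\lesssim\jap k$, so $k$ lies at bounded distance from the null lines of $Q$. When $k\to\infty$ at bounded distance from a null half-line $\R_+\omega'$, \eqref{eq:Qas} gives
\begin{equation}\label{eq:as}
\begin{split}
d(k)/|k|&=\nabla Q(\omega')\cdot k+a^2\gamma(\omega_1')^2+o(1),\\
\sigma(k)^2/|k|^2&=\Big(a^4(\omega_1')^2\big(\gamma^2(\omega_1')^2-\beta^2\big)-d(k)^2/|k|^2\Big)_++o(1).
\end{split}
\end{equation}
The function $z\mapsto z(\gamma^2z-\beta^2)$, $z\geq0$, is strictly increasing where it is positive. It follows that
\begin{equation}\label{eq:top}
\limsup_{|k|\to\infty}\sigma(k)/|k|\leq\sigma_* .
\end{equation}
By Lemma \ref{lem:tune}, equality holds if $k_0$ is admissible.

\subsection{Proof of Theorem \ref{thm:blow}(i)}

Choose $\sigma_*<\alpha<\alpha'<r/T$ and $\rho(t)=r-\alpha't$ on $[0,T]$. By \eqref{eq:top}, $\sigma(k)\leq\alpha|k|+C$. Lemma \ref{lem:prop} then shows that the linear solution satisfies $[V]_0\lesssim_T\norm{v(0)}_{A_r}$. It also shows that, for $S\geq|k|$ and $0\le t'\leq t\le T$,
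\[ e^{\rho(t)|k|}\big\|e^{-i(t-t')H_k}\big\|(1+S)e^{-\rho(t')S}\lesssim_T(1+S)\big(1+S(t-t')\big)e^{-(\alpha'-\alpha)S(t-t')} .\]
The integral of the right-hand side in $t'$ is bounded uniformly in $S$. The quadratic and cubic Duhamel terms are therefore bounded for $[\,\cdot\,]_0$, and the contraction principle solves \eqref{eq:V} for small data. \qed

\section{Nonexistence and norm inflation}\label{sec:ill}

\subsection{Main idea}

We add two small modes to a given trigonometric polynomial, placed so that their interaction opens an unstable strip which the other modes do not disturb. We then add a third mode, of frequency $N$, in that strip. If the solutions stayed bounded in $H^s$, then on the time scale $1/N$ we would obtain a bounded solution of a linear system, with a definite component in an unstable direction. The argument uses neither uniqueness nor a stability estimate.

\begin{prop}\label{prop:key}
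Let $s,R>0$ and let $\mathcal O\subset H^s$ be open and nonempty. There are a trigonometric polynomial $f$, a number $\varrho>0$ and a sequence of $k\in\Lambda$, with $N=|k|\to\infty$, such that the data
\[ u_0^k=f+\varrho N^{-s}e^{ik\cdot\x} \]
belong to $\mathcal O$ and have the following property. There is no subsequence along which they have solutions $u=u^k$ on intervals $[0,t_k]$, $Nt_k\to\infty$, satisfying uniformly on these intervals
\begin{equation}\label{eq:hyp}
\norm{u(t)}_{H^s}\leq R,\qquad\norm{u(t)-f}_{A_0}=o(1),\qquad\sup_{|k'|\geq N/4}|k'|\,|u_{k'}(t)|=O(N^{1-s}).
\end{equation}
\end{prop}

\subsection{Computations}

\begin{proof}[Proof of Proposition \ref{prop:key}]
{\bf Step 1.} We choose the data. For a trigonometric polynomial $f$ and $n\in\R^2$, let $M_n=(|f|^2)_n$ and $W_n=(f^2)_{n+2k_*}$. By Cauchy-Schwarz, $|W_0|\leq M_0$. Take a trigonometric polynomial $g\in\mathcal O$, with spectrum $\Sigma$. After adding a small remote mode to it, we may assume that $|W_0(g)|<M_0(g)$.

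By Lemma \ref{lem:arith}, there is an admissible $k_0$ such that $\nu:=2(k_0-k_*)$ is not parallel to any nonzero vector of $(\Sigma-\Sigma)\cup(\Sigma+\Sigma-2k_*)$. Let $\omega,\kappa$ be associated with $k_0$, and put
\[ \Gamma=\gamma\omega_1^2,\qquad b=D^2P(\omega)[\nu,\nu],\qquad\Delta=\operatorname{sgn}(\gamma)\sqrt{\Gamma^2M_0^2-\kappa^2|W_0|^2}.\]
Since $\kappa\leq|\Gamma|$, we have $\Delta(g)\neq0$. Multiplying $g$ by a number close to $1$, we arrange that
\begin{equation}\label{eq:nonres}
|b|\neq2|\Delta(g)|,\qquad|b|\neq4|\Delta(g)| .
\end{equation}
Fix $\varrho>0$ such that the ball of radius $3\varrho$ around $g$ lies in $\mathcal O$.

Next take $m\in\Lambda$ whose distance to the line $k_*+\R\nu$ is positive and more than three times that of any point of $\Sigma$. The point $m'=2k_0-m$ lies at the same distance on the other side. Let
\[ f=g+\eps\big(e^{im\cdot\x}+e^{im'\cdot\x}\big).\]
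For this $f$, all the $M_n$ and $W_n$ with $n\in\R\nu$ vanish, except possibly
\begin{equation}\label{eq:three}
M_0=M_0(g)+2\eps^2,\qquad W_0=W_0(g),\qquad W_\nu=2\eps^2 .
\end{equation}
From now on $\Delta=\Delta(f)$. The small number $\eps>0$ will be fixed in Step 3.

By \eqref{eq:Q2}, $\Phi(k-\nu)-\Phi(k)$ equals $-2Q(k)$ plus an affine function of $k$. Lemma \ref{lem:tune} thus gives a sequence with $k/N\to\omega$ and
\begin{equation}\label{eq:tuned}
\big(\Phi(k-\nu)-\Phi(k)\big)/N\to2\Delta .
\end{equation}
For $\eps$ small and $N$ large, $u_0^k\in\mathcal O$. Suppose that solutions satisfying \eqref{eq:hyp} exist along a subsequence.

{\bf Step 2.} We derive the limit system. Let $A_\pm=\Gamma\pm c_1\omega_1$ and $B_\pm=\Gamma\pm\beta\omega_1$, so that $B_+B_-=\kappa^2$. For $\ell\in\R^2$ and $\tau=Nt$, define
\[ X_\ell(\tau)=N^se^{i\Phi(k)t}u_{k+\ell}(t),\qquad Y_\ell(\tau)=\kappa^{-1}B_+N^se^{i\Phi(k)t}\,\overline{u_{2k_*-k-\ell}(t)} .\]
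For fixed $\ell$ and large $N$, these functions are $O(R)$, with a constant independent of $\ell$ and $\eps$.

Insert $u=f+v$ in \eqref{eq:F}, at an output frequency $\pm k+O(1)$. In each term, the largest input frequency $k'$ satisfies $|k'|\geq N/4$. It therefore belongs to a factor $v$, and $|q|\lesssim|k'|$. By \eqref{eq:hyp}, the terms that are at least quadratic in $v$ add up to
\[ O(N^{1-s})\,\norm v_{A_0}\big(\norm f_{A_0}+\norm v_{A_0}\big)=o(N^{1-s}).\]
The terms linear in $v$ are finite in number. In those containing $v$ we have $2q/N\to A_\pm$, and in those containing $\bar v$ we have $q/N\to B_\pm$. Using \eqref{eq:odd} in the equation for $Y_\ell$, we obtain
\begin{equation}\label{eq:XY}
\begin{split}
iX_\ell'&=D_\ell X_\ell+A_+\sum_nM_nX_{\ell-n}+\kappa\sum_nW_nY_{\ell-n}+o(1),\\
iY_\ell'&=D_\ell Y_\ell-A_-\sum_nM_nY_{\ell-n}-\kappa\sum_n\overline{W_n}X_{\ell+n}+o(1),
\end{split}
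\end{equation}
where $D_\ell=(\Phi(k+\ell)-\Phi(k))/N=N\,\ell\cdot\nabla P(\omega)+o(N)$. These equations hold trivially for those unknowns whose frequency is not in $\Lambda$.

The vector $\nabla P(\omega)$ is nonzero and orthogonal to $\nu$. If $\ell\notin\R\nu$, then $|D_\ell|\to\infty$, and dividing \eqref{eq:XY} by $D_\ell$ shows that $X_\ell,Y_\ell\to0$ in the sense of distributions. If $\ell=-j\nu$ with $j\in\Z$, then \eqref{eq:tuned} and Taylor's formula give
\[ D_{-j\nu}\to\phi_j:=2j\Delta+\tfrac12j(j-1)b .\]
The corresponding unknowns are therefore uniformly Lipschitz. Along a subsequence they converge locally uniformly on $[0,\infty)$. Let $(x_j,y_j)$ be the limit of $e^{ic_1\omega_1M_0\tau}(X_{-j\nu},Y_{-j\nu})$, and let $\eta=2\kappa\eps^2$. By \eqref{eq:three},
\begin{equation}\label{eq:chain}
i\begin{pmatrix}x_j\\y_j\end{pmatrix}'=\phi_j\begin{pmatrix}x_j\\y_j\end{pmatrix}+\begin{pmatrix}\Gamma M_0&\kappa W_0\\-\kappa\overline{W_0}&-\Gamma M_0\end{pmatrix}\begin{pmatrix}x_j\\y_j\end{pmatrix}+\eta\begin{pmatrix}y_{j+1}\\-x_{j-1}\end{pmatrix}.
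\end{equation}
All these functions are $O(R)$ on $[0,\infty)$. At $\tau=0$ they vanish, except for $x_0(0)=\varrho$.

{\bf Step 3.} We show that \eqref{eq:chain} has no such solution. Since $\kappa|W_0|<|\Gamma M_0+\Delta|$, we can define $\cc\geq1$ and $\sn\in\mathbb C$ by
\[ \sn=-\frac{\kappa W_0}{\Gamma M_0+\Delta}\,\cc,\qquad\cc^2-|\sn|^2=1 .\]
They stay bounded as $\eps\to0$. The vectors $(\cc,\bar\sn)$ and $(\sn,\cc)$ are eigenvectors of the matrix in \eqref{eq:chain}, with eigenvalues $\Delta$ and $-\Delta$. Write $x_j=\cc z_j^++\sn z_j^-$ and $y_j=\bar\sn z_j^++\cc z_j^-$. Then
\begin{align*}
i(z_j^+)'&=(\phi_j+\Delta)z_j^++\eta(\cc y_{j+1}+\sn x_{j-1}),\\
i(z_j^-)'&=(\phi_j-\Delta)z_j^--\eta(\cc x_{j-1}+\bar\sn y_{j+1}).
\end{align*}
Both $z_0^+$ and $z_1^-$ have frequency $\Delta$, and they are coupled to each other with the coefficients $\eta\cc^2$ and $-\eta\cc^2$. Hence $\zeta=e^{i\Delta\tau}(z_0^+-iz_1^-)$ satisfies
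\[ \zeta'=\eta\cc^2\zeta+\eta\sum_{p=1}^6a_pw_p .\]
Here the $a_p$ are bounded constants, and the $w_p$ are the functions $z_1^+,z_0^-,z_{-1}^\pm,z_2^\pm$ multiplied by $e^{i\Delta\tau}$. They solve $iw_p'=\theta_pw_p+O(\eta R)$, where
\[ \theta_p\in\{\pm2\Delta,\ b\pm2\Delta,\ b\pm4\Delta\}.\]
By \eqref{eq:nonres}, the $\theta_p$ stay away from zero as $\eps\to0$. The function $\tilde\zeta=\zeta-i\eta\sum a_pw_p/\theta_p=\zeta+O(\eta R)$ then satisfies
\[ \tilde\zeta'=\eta\cc^2\tilde\zeta+O(\eta^2R).\]
Since $\tilde\zeta$ is bounded on $[0,\infty)$, we must have $\tilde\zeta(0)=O(\eta R)$. But $\zeta(0)=\cc\varrho\geq\varrho$. None of the constants in this step depends on $\eps$ or on the subsequence, so we have a contradiction if $\eps$ was chosen small enough.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ill}}

(i) Let $E_n$ be the set of data having a solution on $[0,1/n]$ that is bounded by $n$ in $H^s$. The Fourier coefficients of these solutions are uniformly Lipschitz. Any sequence of them thus has a subsequence converging in $C([0,1/n],H^{s'})$, $1<s'<s$, to a solution with the same bound. Hence $E_n$ is closed.

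Suppose that $E_n$ contains a nonempty open set $\mathcal O$. We apply Proposition \ref{prop:key} with $R=n$ and $t_k=N^{-1/2}$. The first and third conditions in \eqref{eq:hyp} hold because $s>1$. For the second, the frequencies $|k'|>K$ contribute $O(K^{1-s})$ to the $A_0$-norm, while each of the others changes by $O(t_k)$. This contradicts the proposition. Thus every $E_n$ is nowhere dense.

(ii) Let $\mathcal O$ be the ball of radius $\eps$ around $u_0$, let $R=1/\eps$, and take the data given by Proposition \ref{prop:key}. With $r_N=s\log N/(2N)$, we have $\norm{u_0^k-f}_{A_{r_N}}=\varrho N^{-s/2}$. Proposition \ref{prop:CK} gives analytic solutions on $[0,t_k]$, $t_k=c'r_N$, that are bounded in $A_{r_N/2}$. Comparing them with the solution with data $f$ yields the second condition in \eqref{eq:hyp}.

If the first condition also held along a subsequence, then so would the third. Indeed, for $|k'|\leq8N$ it follows from the $H^s$ bound, and for $|k'|>8N$ from $|u_{k'}|\lesssim N^{-s|k'|/(4N)}$. Therefore the $H^s$-norm exceeds $R$ at some time in $[0,t_k]$, for all large $N$. \qed

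\section{Unstable manifolds}\label{sec:gap}

\subsection{A fixed point argument}

We solve \eqref{eq:V} for $t\leq0$, in a space where the radius of analyticity shrinks to zero at $t=0$. This is the method introduced by Duchon and Robert \cite{DR} for vortex sheets; see also \cite{CO}. Let $\Lambda'\neq\{0\}$ be a subgroup of $\Lambda$. Put $|k|_*=|k|$ for $k\neq0$, and let $|0|_*$ be the length of a shortest nonzero vector of $\Lambda'$.

\begin{prop}\label{prop:gap}
Let $0<\vartheta<\alpha$, and suppose that
\begin{equation}\label{eq:gap}
\big|\sigma(k)-\alpha|k|\big|\geq\vartheta|k|\quad\mbox{for all } k\in\Lambda' .
\end{equation}
Let $\U=\{k\in\Lambda':\sigma(k)>\alpha|k|\}$. There are $\eps_0,C>0$, independent of $\Lambda'$, with the following property. If $h$ is real and supported in $\U$, with $h_k=\Pi_k^+h_k$ and $\sum|h_k|\leq\eps_0$, then \eqref{eq:V} has a real solution on $(-\infty,0]$, supported in $\Lambda'$, such that
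\begin{equation}\label{eq:DR}
\sum_k\sup_{t\leq0}e^{\alpha|k|_*|t|}|V_k(t)|\leq C\sum_k|h_k|,\qquad |V_k(0)|\geq|h_k|/C .
\end{equation}
\end{prop}

\begin{proof}
Let $\Pi_k=\Pi_k^+$ for $k\in\U$, and $\Pi_k=0$ otherwise. We solve
\[ V_k(t)=e^{-itH_k}h_k+\int_{-\infty}^te^{-i(t-t')H_k}(1-\Pi_k)F_k\,dt'-\int_t^0e^{-i(t-t')H_k}\Pi_kF_k\,dt' \]
in the norm appearing in \eqref{eq:DR}. A monomial of $F_k(t')$ is bounded by $CSe^{\alpha St'}$ times the product of the weighted suprema of its factors, where now $S=\sum|k_i|_*\geq|k|_*$. By Lemma \ref{lem:prop}, \eqref{eq:gap} and the fact that $\sigma(0)=0$, the first integral contributes at most a constant times
\[ \int_0^\infty(1+Sy)e^{(\alpha-\vartheta)Sy}\,Se^{\alpha S(t-y)}\,dy\lesssim e^{\alpha|k|_*t}.\]
The second contributes at most a constant times
\[ Se^{\alpha|k|t}\int_t^0e^{-\vartheta|k|(t'-t)}e^{\alpha(S-|k|)t'}\,dt'\leq e^{\alpha|k|t}\min\Big\{\frac S{\vartheta|k|},\frac S{\alpha(S-|k|)}\Big\}\lesssim e^{\alpha|k|t}.\]
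The contraction principle applies, and it preserves reality. The lower bound follows from $\Pi_kV_k(0)=h_k$.
\end{proof}

In the applications we translate time and multiply $u$ by a constant phase, both of which are symmetries of \eqref{eq:D}.

\subsection{Proof of Theorem \ref{thm:rough}}

Here $Q=-\frac18(\xi-\sqrt2\mu)(\xi+\sqrt2\mu)$. On $\Lambda$, each linear factor takes exactly the values $j\delta$, $j\in\Z$, where $\delta=2\pi/(n_2L_1)\leq2\pi\sigma_*$, and it takes each of them infinitely often. The set where $\sigma>0$ is thus contained in finitely many lines. By \eqref{eq:as}, $\sigma(k)/|k|$ has finitely many accumulation points as $|k|\to\infty$.

On the line $\xi-\sqrt2\mu=j\delta$, as $\xi\to+\infty$, we have $d(k)/|k|\to a^2\gamma\omega_1^2-j\delta\omega_1/4$. For some $j$ this limit is at most $\delta/8<\sigma_*$ in absolute value, so one of the accumulation points is positive. Choose $\alpha>0$ below it and outside the closure of $\{\sigma(k)/|k|\}$. Then \eqref{eq:gap} holds on $\Lambda'=\Lambda$ for some $\vartheta$, and $\U$ is infinite.

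Pick $k^j\in\U$, $j\geq1$, of increasing lengths $|k^j|\geq2^j$. Let $|h_{\pm k^j}|=\eps j^{-2}$, and $h_k=0$ otherwise. By \eqref{eq:DR}, the solution is analytic for $t<0$, and $\norm{v(-r/\alpha)}_{A_r}\lesssim\eps$. It converges in $A_0$ as $t\uparrow0$, and $v(0)\notin H^s$ for any $s>0$. The norms diverge by Fatou's lemma. We take $T=r/\alpha$. \qed

\subsection{Proof of Theorem \ref{thm:gev}}

By Lemma \ref{lem:tune}, there is a sequence with $k/|k|\to\omega$ and $Q(k)/|k|\to-a^2\gamma\omega_1^2$. Uniformly in $j\in\Z\setminus\{0\}$,
\[ \frac{d(jk)}{|jk|}=a^2\gamma\omega_1^2(1-|j|)+|j|\,o(1),\qquad\frac{a^4\big(w(jk)^2-\beta^2j^2\xi^2\big)}{|jk|^2}=\sigma_*^2+o(1).\]
Since $a^2|\gamma|\omega_1^2\geq\sigma_*$, we get $\sigma(k)/|k|\to\sigma_*$ and $\sup_{|j|\geq2}\sigma(jk)/|jk|\to0$. For large $k$, Proposition \ref{prop:gap} therefore applies to $\Lambda'=\Z k$, with $\alpha=\sigma_*/2$, $\vartheta=\sigma_*/4$ and $\U=\{\pm k\}$.

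Take $|h_{\pm k}|=\eps_0/2$, and consider the solution on $[-2/\log|k|,0]$. At the initial time, the Gevrey norm of $v$ is bounded by
\[ C\sup_{y\geq|k|}\exp\big(ry^\delta-2\alpha y/\log|k|\big)\to0 .\]
At $t=0$, and hence also at a slightly earlier time when the solution is still analytic, we have $|V_k|\geq\eps_0/(4C)$. Thus $u$ has a Fourier coefficient of fixed size at $k_0+k$ or at $k_0-k$, which gives both conclusions. \qed

\section{Blow-up on every torus}\label{sec:blow}

\subsection{Main idea}

When $k_0$ is admissible, \eqref{eq:gap} fails on $\Lambda$ for every $\alpha\in(0,\sigma_*)$. There are always modes that grow at about the rate at which the weight decays, and for them Duhamel's formula does not recover the derivative in the nonlinearity.

We deal with this in two steps. First, the unstable modes near the middle of the strip are well separated by their time frequencies. This lets us absorb the derivative into a time-dependent eigenvalue. Second, we take the radius of analyticity strictly concave in time, a device borrowed from Carleman estimates \cite{Hor}. Each of these modes then has a single time at which its weighted amplitude peaks, and we integrate away from that time.

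Let $k_0$ be admissible, $s\geq3$ and $\sigma_*T>r$. For a small $\theta>0$, define on $I=[-T,0]$
\[ \rho(t)=-(1-\theta)\sigma_*t-\frac{\theta\sigma_*}{2T}\,t^2 .\]
We take $\theta$ so small that $\rho(-T)\geq r$. We have $\rho>0$ for $t<0$, and
\begin{equation}\label{eq:rho}
(1-2\theta)\sigma_*\leq-\rho'\leq(1-\theta)\sigma_*,\qquad\rho''=-\theta\sigma_*/T .
\end{equation}
For a large $K$, let
\[ \B=\{k\in\Lambda:|k|\geq K,\ \sigma(k)\geq(1-3\theta)\sigma_*|k|\}.\]
Let $\B_0\subset\B$ be the subset where $\sigma(k)\geq(1-\theta/2)\sigma_*|k|$. It is infinite, since equality holds in \eqref{eq:top}.

\subsection{Separation of the eigenvalues}

\begin{lem}\label{lem:sep}
If $\theta$ is small and $K$ is large, then for $k\in\B$ and $k'\in\Lambda$ with $0<|k'-k|\leq\theta|k|$,
\[ \norm{(\lambda_k^++iH_{k'})^{-1}}\lesssim_\theta|k|^{-1}.\]
\end{lem}

\begin{proof}
If $\sigma(k')\leq(1-4\theta)\sigma_*|k|$, we write the resolvent as $\int_0^\infty e^{-t\lambda_k^+}e^{-itH_{k'}}\,dt$ and use Lemma \ref{lem:prop}.

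Otherwise $\sigma(k')\geq(1-5\theta)\sigma_*|k'|$. In this paragraph the constants do not depend on $\theta$, and $K$ is large depending on $\theta$. By \eqref{eq:as}, both $k$ and $k'$ lie at bounded distance from the same null half-line $\R_+\omega'$, with $|\omega_1'|=\omega_1$. Moreover $d(k)/|k|$ and $d(k')/|k'|$ are $O(\sqrt\theta)$, whence
\[ |\nabla Q(\omega')\cdot(k-k')|\lesssim\sqrt\theta .\]
As $k-k'$ is a nonzero lattice vector, it makes an angle $O(\sqrt\theta)$ with $\pm\omega'$. On the segment joining $k$ to $k'$ we have $\nabla\Omega=|k|^2(\nabla P(\omega')+O(\theta))$. Admissibility gives $\omega'\cdot\nabla P(\omega')=3P(\omega')\neq0$. Therefore $|\Omega(k)-\Omega(k')|\gtrsim|k|^2$. Since $\sigma(k)$ and $\norm{H_{k'}-\Omega(k')}$ are $O(|k|)$, the estimate follows.
\end{proof}

We now fix $\theta$ and $K$. Constants may depend on $\theta,K,s,T$, but not on the parameters $n$ and $\eps$ introduced below. For $k\in\B$, write $\Pi_k^+=r_kl_k$ with a unit column vector $r_k$ and a row vector $l_k$. Then $l_kr_k=1$ and $|l_k|\lesssim1$. We make this choice so that $l_{-k}=\overline{l_k}J$.

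\subsection{Paralinearization}

In each monomial of the first component of $F_k$, single out the factor with the largest frequency, breaking ties by a fixed rule. Evaluate the other factors at a given real family $U$. This defines the first rows of $2\times2$ matrices $M_{kk'}=M_{kk'}[U]$, and we define the second rows by $M_{-k,-k'}=J\overline{M_{kk'}}J$. Thus
\[ F_k(U)=\sum_{k'}M_{kk'}[U]\,U_{k'} .\]
We have $M_{kk'}=0$ unless $|k|\leq3|k'|$, and
\begin{equation}\label{eq:M}
|M_{kk'}|\lesssim\jap{k'}\,m_{k-k'},\qquad|\dot M_{kk'}|\lesssim\jap{k'}\,\tilde m_{k-k'},
\end{equation}
where $m=|U|+|U|*|U|$ and $\tilde m=|\dot U|+|U|*|\dot U|$. It follows that
\begin{equation}\label{eq:tame}
[MV]_{s-1}\lesssim[m]_0\,[V]_s .
\end{equation}
Since $\norm{H_k}\lesssim\jap k^3$ and $s\geq3$, there is $C_1$ such that
\begin{equation}\label{eq:C1}
[-iHV+MV]_0\leq C_1[V]_s\quad\mbox{whenever } [U]_s\leq1 .
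\end{equation}

Until the last step of the proof, \emph{all frequencies are restricted to the ball $|k|\leq n$}. Let $\mathcal K$ be the closed convex set of real families $U\in C^1(I)$ with $[U]_s\leq\eps$ and $[\dot U]_0\leq C_1\eps$. For $U\in\mathcal K$ we have $[m]_1+[\tilde m]_0\lesssim\eps$.

For $k\in\B$, let $\W_k=\{k':|k'-k|\leq\theta|k|\}$. For a family of row vectors $b_{kk'}(t)$, indexed by $k\in\B$ and $k'\in\W_k$, we set
\[ [b]_j=\sum_\ell\jap\ell^j\sup_{k,t}e^{\rho(t)|\ell|}|b_{k,k+\ell}(t)| .\]
We regard $l$ as such a family, supported on $k'=k$.

\begin{lem}\label{lem:eig}
If $\eps$ is small and $U\in\mathcal K$, there are $C^1$ functions $\lambda_k(t)$ and $b_{kk'}(t)$, depending continuously on $U$, such that
\begin{equation}\label{eq:eig}
-ib_{kk''}H_{k''}+\sum_{k'\in\W_k}b_{kk'}M_{k'k''}=\lambda_kb_{kk''}\quad\mbox{for } k''\in\W_k,
\end{equation}
and
\begin{equation}\label{eq:eigb}
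[b-l]_1+[\dot b]_0\lesssim\eps,\qquad|\lambda_k-\lambda_k^+|+|\dot\lambda_k|\lesssim\eps|k| .
\end{equation}
Moreover $\lambda_{-k}=\overline{\lambda_k}$ and $b_{-k,-k'}=\overline{b_{kk'}}J$.
\end{lem}

\begin{proof}
For fixed $k$, view $b=(b_{kk'})_{k'}$ as a row vector over $\W_k$, and restrict $H$ and $M$ to $\W_k$. Let $r_k$ also denote the column vector supported at $k'=k$. We look for $b=l+b'$ with $b'r_k=0$. Then \eqref{eq:eig} is equivalent to
\[ \lambda_k=\lambda_k^++bMr_k,\qquad b'(\lambda_k^++iH)=bM-(bMr_k)\,b .\]
The last right-hand side annihilates $r_k$. On the row vectors annihilating $r_k$, the block diagonal matrix $\lambda_k^++iH$ has an inverse $\mathcal R_k$ whose blocks are $O(1/|k|)$. For $k'\neq k$ this is Lemma \ref{lem:sep}, and for $k'=k$ it holds because $\lambda_k^+-\lambda_k^-=2\sigma(k)$. We must therefore solve
\begin{equation}\label{eq:ric}
b'=\big(bM-(bMr_k)\,b\big)\mathcal R_k .
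\end{equation}
On $\W_k$, \eqref{eq:M} gives $|M_{k'k''}|\lesssim|k|\,m_{k'-k''}$. So the right-hand side of \eqref{eq:ric} has norm and Lipschitz constant $O(\eps)$ on the ball $[b']_1\leq1$. This yields a solution with $[b']_1\lesssim\eps$ and $|\lambda_k-\lambda_k^+|\lesssim\eps|k|$.

For each $k$ and $t$, \eqref{eq:ric} is also a contraction in the finite dimensional space $\ell^1(\W_k)$. Its solution is thus locally unique and depends smoothly on $M(t)$. This gives the regularity, the continuity in $U$, and the symmetry. Differentiating \eqref{eq:ric} in $t$ gives $[\dot b]_0\lesssim\eps+\eps[\dot b]_0$. The remaining bounds in \eqref{eq:eigb} follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:blow}(ii)}

Choose $k^j\in\B_0$, $j\geq1$, of increasing lengths $|k^j|\geq2^j$. Set $h_{\pm k^j}=c\eps j^{-2}\jap{k^j}^{-s}$, with a small constant $c>0$, and $h_k=0$ otherwise.

{\bf Step 1.} We set up a linear problem. Fix $U\in\mathcal K$, and for $k\in\B$ let
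\[ \psi_k(t)=\rho(t)|k|+\operatorname{Re}\int_0^t\lambda_k(t')\,dt' .\]
By \eqref{eq:rho} and \eqref{eq:eigb}, $\psi_k''\leq(-\theta\sigma_*/T+C\eps)|k|<0$ for small $\eps$. Hence $\psi_k$ has a unique maximum point $t_k\in I$, which depends continuously on $U$. If $k\in\B_0$, then $\psi_k'\geq(\theta\sigma_*/2-C\eps)|k|>0$, and so $t_k=0$.

Writing $\zeta_k=\sum_{k'\in\W_k}b_{kk'}V_{k'}$, we consider
\begin{equation}\label{eq:BVP}
\dot V=-iHV+M[U]V,\qquad
\left\lbrace\begin{array}{ll}
V_k(-T)=0&\mbox{if } k\notin\B,\\
\Pi_k^-V_k(-T)=0,\quad\zeta_k(t_k)=h_k&\mbox{if } k\in\B .
\end{array}\right.
\end{equation}
This is a finite linear system, with two scalar conditions for each $k$.

{\bf Step 2.} We claim that, for any right-hand side $h$ supported in $\B_0$, every solution of \eqref{eq:BVP} satisfies
\begin{equation}\label{eq:apriori}
[V]_s\lesssim\sum_k\jap k^s|h_k| .
\end{equation}
Let $V_k^\flat=V_k$ for $k\notin\B$, and $V_k^\flat=\Pi_k^-V_k$ for $k\in\B$. These components vanish at $t=-T$. By Lemma \ref{lem:prop} and \eqref{eq:rho}, when $|k|\geq K$ their propagator from $t'$ to $t\geq t'$, multiplied by $e^{(\rho(t)-\rho(t'))|k|}$, is bounded by
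\[ C\big(1+\jap k(t-t')\big)e^{-\theta\sigma_*|k|(t-t')} .\]
Its integral in $t'$ is $O(1/\jap k)$, and this is trivially true for $|k|<K$ as well. So \eqref{eq:tame} gives
\begin{equation}\label{eq:flat}
[V^\flat]_s\lesssim[MV]_{s-1}\lesssim\eps[V]_s .
\end{equation}

For $k\in\B$, \eqref{eq:eig} yields $\dot\zeta_k=\lambda_k\zeta_k+R_k$, where
\[ R_k=\sum_{k'\in\W_k}\dot b_{kk'}V_{k'}+\sum_{k'\in\W_k}\ \sum_{k''\notin\W_k}b_{kk'}M_{k'k''}V_{k''} .\]
In the first sum $\jap k\lesssim\jap{k'}$. In the nonzero terms of the second, $\jap k\lesssim\jap{k'}\lesssim\jap{k''}$. There we also have $|k''-k|>\theta|k|$, so that $\jap{k''}\lesssim\jap{k-k'}\jap{k'-k''}$. The derivative in \eqref{eq:M} can thus be placed on $b$ and $m$, and we get
\[ [R]_s\lesssim\big([\dot b]_0+[b]_1[m]_1\big)[V]_s\lesssim\eps[V]_s .\]
For $t'$ between $t_k$ and $t$, concavity gives $\psi_k(t)\leq\psi_k(t')$. Recall also that $t_k=0$ and $\rho(t_k)=0$ whenever $h_k\neq0$. Integrating from $t_k$, we find
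\[ e^{\rho(t)|k|}|\zeta_k(t)|\leq|h_k|+T\sup_{t'\in I}e^{\rho(t')|k|}|R_k(t')| .\]
Finally, for $k\in\B$ we have $V_k=V_k^\flat+r_kl_kV_k$, and $[\zeta-lV]_s\lesssim\eps[V]_s$ by \eqref{eq:eigb}. Together with \eqref{eq:flat}, these bounds give $[V]_s\lesssim\sum\jap k^s|h_k|+\eps[V]_s$. This proves \eqref{eq:apriori} for small $\eps$.

{\bf Step 3.} We solve the truncated nonlinear problem. By \eqref{eq:apriori} with $h=0$, the homogeneous version of \eqref{eq:BVP} has only the zero solution. Hence \eqref{eq:BVP} has a unique solution $V$, which depends continuously on $U$. The problem is invariant under $V_k\mapsto J\overline{V_{-k}}$, so $V$ is real.

If $c$ is small, \eqref{eq:apriori} gives $[V]_s\leq\eps$, and \eqref{eq:C1} then gives $[\dot V]_0\leq C_1\eps$. Thus $U\mapsto V$ maps $\mathcal K$ to itself. For fixed $n$ its range is bounded in $C^2(I)$. Schauder's theorem provides a fixed point $V^n$, which solves the truncation of \eqref{eq:V} to $|k|\leq n$. Since $\zeta_k(0)=h_k$ on $\B_0$ and $[b]_0\lesssim1$, we have
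\begin{equation}\label{eq:low}
|h_k|\lesssim\max_{|k'-k|\leq\theta|k|}|V^n_{k'}(0)|\quad\mbox{for } k\in\B_0,\ |k|\leq n .
\end{equation}

{\bf Step 4.} We let $n\to\infty$. By the Arzel\`a-Ascoli theorem, along a subsequence each $V_k^n$ converges uniformly on $I$. The limit satisfies $[V]_s\leq\eps$, and the convergence holds in $[\,\cdot\,]_1$ because $s>1$. Therefore $V$ is a real solution of \eqref{eq:V}, and it inherits \eqref{eq:low}.

The solution is analytic for $t<0$ and bounded in $H^s$, and $\norm{v(-T)}_{A_r}\leq\eps$. By \eqref{eq:low} and the choice of $h$, we have $\sup_k\jap k^{s'}|v_k(0)|=\infty$ for every $s'>s$. Since each $v_k$ is continuous on $I$, it follows that $\norm{v(t)}_{H^{s'}}\to\infty$ as $t\uparrow0$. We conclude by translating time by $T$ and adjusting the constant phase. \qed

\appendix

\section{Technical results}

\begin{lem}\label{lem:arith}
On every torus, $k_0=(0,2\pi j/L_2)$ is admissible for all but finitely many $j\in\Z$. The corresponding vectors $k_0-k_*$ are pairwise non-parallel.
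\end{lem}

\begin{proof}
The second claim is clear. By \eqref{eq:Q}, the slope $z$ of a null line satisfies $2z-1/z=6\mu_0$, so it determines $j$. In particular, the slopes $\pm1/\sqrt6$ exclude at most two values of $j$.

If the line contains a nonzero point of $\Lambda$, then $z=pL_1/L_2$ with $p\in\Q\setminus\{0\}$, and
\[ Ap-B/p=j \]
for certain constants $A,B>0$ that depend only on the torus. It is enough to show that finitely many $p$ can occur.

If $A,B\in\Q$, clear their denominators. The rational root theorem then shows that the numerator and the denominator of $p$ divide two fixed nonzero integers. Otherwise, take a $\Q$-linear map $\varphi:\R\to\Q$ with $\varphi(1)=0$ and $(\varphi(A),\varphi(B))\neq(0,0)$. Then $\varphi(A)p^2=\varphi(B)$, which leaves at most two values of $p$.
\end{proof}

\end{document}
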